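\documentclass{article}
\usepackage{amsmath,amssymb}
\title{Nonsingular fivefolds in $\mathbb P^9$ not of general type:\\ boundedness of the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{tm}{Theorem}[subsection]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{fact}[tm]{Fact}
\newcommand\PP{\mathbb P}
\newcommand\DD{\mathbb D}
\newcommand\OO{\mathcal O}
\newcommand\e{\varepsilon}
\newcommand\om{\omega}
\newcommand\vol{\operatorname{vol}}
\newcommand\proof{\noindent{\em Proof.} }
\newcommand\qed{\hspace*{\fill}$\Box$\medskip}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a nonsingular fivefold in $\PP^9$ which is not of general type. We prove that the degree of $X$ is bounded by an absolute constant, so that these fivefolds form finitely many families. The analogous result was known for surfaces in $\PP^4$, for threefolds in $\PP^5$ and for $n$-folds in $\PP^{2n-2}$.
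\end{abstract}

\section{INTRODUCTION}

Ellingsrud and Peskine \cite{EP} proved that nonsingular surfaces in $\PP^4$ which are not of general type have bounded degree. Braun, Ottaviani, Schneider and Schreyer \cite{BOSS} did the same for threefolds in $\PP^5$. Both proofs have two steps. The double point formula forces the variety onto a hypersurface of small degree. The divisors on such a hypersurface are then studied by means of the theory of space curves.

It is conjectured that the degree is bounded for $n$-folds in $\PP^N$ not of general type whenever $N\le 2n$. Schneider \cite{Sc} proved this for $N\le 2n-2$, where the canonical class is a multiple of the hyperplane class. For $N=2n-1$ or $2n$ and codimension at least three, the results in the literature need extra hypotheses. For instance, \cite{IT} treats Fano fibrations over curves and scrolls over surfaces, and \cite{AT} treats some rationally connected threefolds in $\PP^6$. For quadrics see \cite{AS,dC,FO}.

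In this paper we prove the conjecture for fivefolds in $\PP^9$, with no extra hypothesis; see Theorem \ref{main}. Together with \cite{Sc}, this settles codimension four in every dimension $n\ge5$. Our bound is not effective, and we do not treat the other pairs $(n,N)$.

As in \cite{Sc}, we play the double point formula against the positivity of the twisted normal bundle $E=\mathcal N_X(-1)$. There are three new difficulties.

The first is that a sequence of fivefolds of growing degree $d$ is Zariski dense, in a suitable sense, in a variety $V$ of bounded degree $s$ whose dimension $5+k$ can be anything from $6$ to $9$. Using a theorem of Walsh \cite{Wa} we show that $c_k(E)$ carries the leading term of the double point formula.

The second is that nothing is known about the singularities of $V$. We prove nevertheless that $c_k(E)$ has degree asymptotic to $d^2/s$. This is an asymptotic form of a consequence of the connectedness theorem \cite{FH}. For $k=2$ we combine it with the Hodge theory of a resolution of $V$, as developed in \cite{dCM}.

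The third and main one is the case $k=3$, in which $V$ is a hypersurface. If the surface class $c_3(E)$ were pulled back from a movable curve on a fourfold, then a theorem of Lehmann and Xiao \cite{LX} would make it the cube of a divisor, and the Hodge index theorem would finish the proof. No such fibration need exist. We prove a numerical substitute, Proposition \ref{cube}, which rests on the Hodge--Riemann relations in degree four. These relations have recently been used by Zeng \cite{Ze} to obtain inequalities between intersection numbers.

Section \ref{prel} collects inequalities. Section \ref{seq} studies sequences of fivefolds of unbounded degree. Section \ref{surf} proves Proposition \ref{cube} and is independent of Section \ref{seq}. Section \ref{bound} states Theorem \ref{main} and treats the four values of $k$.

\smallskip\noindent
{\bf Notation and conventions.}
We work over $\mathbb C$. Divisor classes are real numerical classes, and $D\le D'$ means that $D'-D$ is pseudoeffective. A {\em model} of a variety is a nonsingular projective variety with a birational morphism to it. Pull-backs are usually omitted. $\PP(F)$ is the bundle of lines in $F$, and $\xi=c_1(\OO(1))$.

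Most objects run through a sequence, whose index is omitted, and we pass to subsequences freely. The symbols $O$, $o$ and $\sim$ refer to this sequence. We write $a\lesssim b$ if $a\le Cb$ for a constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$.

\section{PRELIMINARY MATERIAL}
\label{prel}

\subsection{Positivity}

We call a class {\em positive} if it is a nonnegative combination of products of nef divisors and Schur classes of globally generated bundles.

\begin{fact}
\label{schur}
{\rm (See \cite{Fu}, Chapters 12 and 14.) A positive class is a limit of effective cycles with no component in a prescribed proper closed subset. In particular, positive curve classes are nonnegative on pseudoeffective divisors. Let $F$ be globally generated, $\varphi$ a fixed polynomial of degree $a$ in its Chern classes, and $Z$ a positive class of dimension $a$. Then $|\varphi(F)Z|\le Cc_1(F)^aZ$ and $c_a(F)Z\le c_1(F)^aZ$.}
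\end{fact}

\begin{fact}
\label{siu}
{\rm (See \cite{La}, 1.6, 2.2.15 and 11.4.) Let $P,P'$ be nef on a projective variety of dimension $m$.

\noindent a) The sequence $P^iP'^{m-i}$ is log-concave. If $D$ is big, then
$$\vol(D)(P^m)^{m-1}\le (DP^{m-1})^m.$$

\noindent b) (Siu's inequality) $P-tP'$ is big if $P^m>mtP^{m-1}P'$. Hence, for every positive curve class $\Gamma$,
$$
(P'\Gamma)(P^m)\le m\,(P^{m-1}P')(P\Gamma).
$$
By restricting to general ample divisors and taking limits, we may insert fixed nef factors in all the products, both in the log-concavity statement and in the last inequality.}
\end{fact}

\begin{fact}
\label{root}
{\rm (\cite{LX}, \cite{BFJ}.) Let $\Gamma$ be a curve class on a nonsingular projective fivefold which is strictly positive on all nonzero pseudoeffective classes. Then $\Gamma$ is the positive intersection product $\langle K_\infty^4\rangle$ of a big class $K_\infty$. That is, there are models $\mu_j$ and ample classes $K_j\le\mu_j^*K_\infty$ on them with
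$$
\mu_{j*}K_j^4\to\Gamma,\qquad K_j^5\to\Gamma K_\infty .
$$
(Maximize the volume on $\{\Gamma D=1\}$ and use Theorem A of \cite{BFJ}.)}
\end{fact}

\subsection{Hodge norms}

Let $\om$ be an ample class on a nonsingular projective fivefold. For a divisor class $U$ put
$$
|U|_\om^2=2(U\om^4)^2/\om^5-U^2\om^3 .
$$
Up to universal constants, $|U|_\om$ is the $L^2$ norm of the harmonic representative of $U$, for any K\"ahler form in $\om$. The same holds for $(z^2\om)^{1/2}$, if $z$ is a real $(2,2)$-class with $z\om^2=0$.

We say that a class is {\em $\om$-bounded} if it is a sum of boundedly many classes, each represented by a form of pointwise norm $O(1)$ with respect to some K\"ahler form in $\om$.

\begin{lm}
\label{norms}
Let $U,U'$ be divisor classes, $z$ as above, and $\Phi$ an $\om$-bounded class of the appropriate degree. Then
$$
|U\Phi|\lesssim|U|_\om(\om^5)^{1/2},\quad
|UU'\Phi|\lesssim|U|_\om|U'|_\om,\quad
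|z\Phi|\lesssim(z^2\om)^{1/2}(\om^5)^{1/2}.
$$
A product of nef classes $P_i$ with $C\om-P_i$ nef is $\om$-bounded. If $\Phi$ is a product of four such classes, then $|U\Phi|\lesssim|U|_\om(\Phi\om)^{1/2}$.
\end{lm}

\proof The first three estimates are the Cauchy--Schwarz inequality. For $0<t\le1$, choose K\"ahler forms in the classes $P_i+t\om$ and complete their sum to a K\"ahler form in a fixed multiple of $\om$. With $t=1$ this gives the boundedness. The square of the $L^2$ norm of a bounded positive form is at most a constant times its mass. Letting $t\to0$ we get the last estimate. \qed

\subsection{Double point classes and a criterion for general type}
\label{dp}

Let $X\subseteq\PP^9$ be a nonsingular fivefold of degree $d>1$, with hyperplane class $H$. Let $\hat T_X\subseteq\OO_X^{10}$ be its affine tangent bundle, and put
$$
E=\OO_X^{10}/\hat T_X=\mathcal N_X(-1),\qquad A=c_1(E)=K_X+6H .
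$$
The class $A$ is ample, because the Gauss map is finite. For a nef class $P$ on a model of $X$ set
$$
\rho_j(P)=P^jH^{5-j}/P^{j-1}H^{6-j}.
$$
These ratios are nonincreasing in $j$. If $X$ is not of general type, then $\rho_5(A)\le30$ by Siu's inequality.

Consider the ruled join $\PP(\OO(-H_1)\oplus\OO(-H_2))$ over $X\times X$, with tautological class $\zeta$. Its points are pairs $[x,y]$ of vectors of the cone over $X$. Blow up the locus $x=y$. The exceptional divisor is $\Delta=\PP(\hat T_X)$, and $x-y$ defines a morphism to $\PP^9$ with hyperplane class $\eta=\zeta-\Delta$. On $\Delta$ we have $\zeta=H$ and $\eta=\xi$. The first projection $p$ is smooth of relative dimension $6$. Expanding $\zeta^{6+i}-\eta^{6+i}$ we get the classical double point classes
\begin{equation}
\label{D}
\DD_i:=p_*\eta^{6+i}=dH^i-\sum_{j\le i}c_j(E)H^{i-j}.
\end{equation}
Since $\eta$ is nef, $\DD_i$ is nonnegative on effective cycles. For the same reason $\DD_3$ satisfies the Hodge index inequality on every model of $X$. Finally $\DD_4=0$, which is the self-intersection formula, and $\DD_3=0$ if $X$ lies in a hyperplane.

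\begin{lm}
\label{crit}
Assume that $X$ is not of general type. Let $F=E$ or $F=E\oplus E$, and let $1\le i\le5$. Then $c_i(F)A^{5-i}\lesssim c_{i-1}(F)A^{5-i}H$.
\end{lm}

\proof Write $F=E^{\oplus m}$. The bundle $\PP(\hat T_X^{\oplus m})$ has relative dimension $r=6m-1$, its class $\xi$ is nef, and $\xi^{r+j}$ pushes forward to $c_j(F)$. Apply Siu's inequality with $P=\xi$, $P'=H$, $\Gamma=\xi^rA^{i-1}$ and the extra factor $A^{5-i}$. It gives
$$
(A^4H)\,(c_i(F)A^{5-i})\lesssim(c_{i-1}(F)A^{5-i}H)\,A^5 ,
$$
and $A^5\le30A^4H$. \qed

\section{FIVEFOLDS OF LARGE DEGREE}
\label{seq}

In this section $X$ runs through a sequence of nonsingular fivefolds in $\PP^9$ with $d\to\infty$. We make no assumption on $K_X$.

\subsection{The equations}
\label{eqs}

For $1\le i\le4$, let $d_i$ be the least degree in which the forms vanishing on $X$ define a set of codimension at least $i$ near the general point of $X$.

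\begin{lm}
We have $d_1d_2d_3d_4\asymp d$. There are forms $f_1,\dots,f_4$ vanishing on $X$, with $\deg f_i\lesssim d_i$, whose differentials are independent at the general point of $X$.
\end{lm}

\proof Walsh (\cite{Wa}, Theorem 1.3, refining \cite{CP}) shows that an irreducible variety of codimension $c$ in $\mathbb C^N$ is a component of an intersection of $c$ hypersurfaces, the product of whose degrees is at most $C(N)$ times its own degree. Thus $\prod d_i\lesssim d$. B\'ezout's theorem gives $d\le\prod d_i$.

Suppose that $f_1,\dots,f_{i-1}$ have been found. At the general point of $X$ they define a nonsingular germ $W$. For $j\ge i$ let $h_j$ be a general form of degree $d_j$ vanishing on $X$. Then $X$ is a component of the scheme defined by $f_1,\dots,f_{i-1},h_i,\dots,h_4$, and its multiplicity is bounded, by B\'ezout's theorem. Hence $h_i|_W$ vanishes along $X$ to a bounded order $m$.

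The Jacobian determinants of $(f_1,\dots,f_{i-1},\,\cdot\,)$ are derivations which span the tangent spaces of the cone over $W$, and they raise degrees by $O(d_i)$. Applying $m-1$ suitable ones to $h_i$, we get $f_i$. \qed

We may assume that $d_1,\dots,d_e$ are constant and that $d_{e+1}\to\infty$, for some $0\le e\le3$. Let $V$ be the component of $\{f_1=\dots=f_e=0\}$ which contains $X$. We may assume that its degree $s$ is constant. Put
$$
k=4-e,\qquad v=\dim V=5+k,\qquad Y=c_k(E).
$$
The class $Y$ has dimension $e+1$. Since $d_{e+1}\to\infty$, {\em a hypersurface of bounded degree which contains $X$ eventually contains $V$.}

The varieties $V$ lie in a bounded family. So we may choose resolutions $g:\tilde V\to V$ which are fibers of one smooth projective family over a nonsingular connected base, and which carry the following data, defined on the whole family.

\smallskip\noindent
-- The subbundle $\hat T_V\subseteq\OO^{10}$ extending the affine tangent spaces of $V$, and the quotient $Q$, of rank $e$.

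\smallskip\noindent
-- The dual $\mathcal A$ of the bundle of first principal parts of $H$, and the divisor $R$ of the determinant of $\mathcal A\to\hat T_V$. It contains every exceptional divisor of $g$.

\smallskip\noindent
-- A very ample divisor $B$ such that $B-H$, $B-c_1(Q)$ and $\mathcal A(B)$ are globally generated, and such that $CH-B$ is effective and exceptional for some $C$.

\smallskip
Outside a hypersurface of bounded degree which does not contain $V$, the map $g$ is an isomorphism and $R$ is empty. Hence there is a model $\mu:X'\to X$ which maps to $\tilde V$, and on $X'$ we have $B\le CH$ and $R\le CH$.

We choose $X'$ so that, for every $i$, the image of
$$
(df_1,\dots,df_i):E\to\bigoplus_{j\le i}\OO(\deg f_j-1)
$$
is a vector bundle $Q_i$. Then $Q_e=Q$ and $Q_4=E$. The classes $A_i=c_1(Q_i)$ are nef, and $A_i\le Cd_iH$.

\subsection{The leading term of the double point formula}

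\begin{lm}
\label{small}
Let $j<k$ and let $Z$ be a positive class of dimension $j$ on a model of $X'$. Then $c_j(E)Z=o(d)H^jZ$, uniformly in $Z$.
\end{lm}

\proof We have $c(E)=\prod(1+A_i-A_{i-1})$, with $A_0=0$. Expanding, we get $c_j(E)Z\lesssim d_4\cdots d_{5-j}H^jZ$. This product of degrees is $O(d/d_{e+1})$. \qed

Call a class {\em negligible} if it is a bounded combination of classes $c_j(E)\varphi(Q)H^a$ with $j<k$. By Fact \ref{schur}, the estimate of Lemma \ref{small} holds for the absolute value of any negligible class. It still holds if $Z$ is multiplied by an effective divisor which is $\le CH$, this divisor being replaced by $H$ on the right.

The kernel of $E\to Q$ has rank $k$. Therefore
\begin{equation}
\label{cki}
c_{k+i}(E)=Yc_i(Q)+\mbox{a negligible class}.
\end{equation}
Put $\gamma=\sum_ic_i(Q)H^{e-i}$. The formula $\DD_4=0$ becomes
\begin{equation}
\label{lead}
Y\gamma P=(1+o(1))\,d\,H^4P,
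\end{equation}
uniformly for nef classes $P$ on models of $X'$.

\begin{lm}
\label{easy}
Let $W$ be the component of $\{f_1=\dots=f_i=0\}$ containing $X$. For every positive class $Z$ of dimension $i$ we have $c_i(Q_i(H))Z\le\deg W\cdot H^iZ$. In particular, uniformly for nef $P$,
\begin{equation}
\label{lower}
YH^eP\ge(1-o(1))\,\frac ds\,H^4P .
\end{equation}
\end{lm}

\proof We may assume that $Z$ is a variety meeting the locus where $df_1,\dots,df_i$ are independent. The intersection of $Z\times W$ with the diagonal of $\PP^9\times\PP^9$ has degree $\deg W\cdot H^iZ$. Every component of the normal cone contributes nonnegatively (\cite{Fu}, 12.1 and 12.2). The component which dominates $Z$ is the subbundle of $T_{\PP^9}|_Z$ with quotient $Q_i(H)$, and it contributes $c_i(Q_i(H))Z$. Since $\gamma=c_e(Q(H))$, inequality (\ref{lower}) follows from (\ref{lead}). \qed

\subsection{A gap between the last two degrees}

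\begin{lm}
\label{gap}
If $d_3=o(d_4)$, then $\rho_2(A)\sim\rho_1(A)\gtrsim d_4$.
\end{lm}

\proof Let $W$ be as in Lemma \ref{easy}, with $i=3$. Its degree $w$ satisfies $d/w\gtrsim d_4$. We have $dH^4=(A-A_3+H)c_3(Q_3(H))$. Multiplying by $A$ and using Lemma \ref{easy}, we get $\rho_2(A)\ge d/w-1$. It remains to show that $\rho_1(A)\le d/w+O(d_3)$.

Cut with a general $\PP^5$. We get a curve $\Sigma$ on a surface $W_2$ of degree $w$. The kernel $N$ of $E\to Q_3$ is a line bundle of degree $AH^4-O(d_3d)$ on $\Sigma$. The Jacobian determinants of $(f_1,f_2,f_3,\,\cdot\,)$ are vector fields tangent to the cone over $W_2$. Along $\Sigma$ they span the rank three bundle of tangent spaces to this cone, multiplied by the equation of a divisor $J$. Here $J$ is the zero scheme of $df_1\wedge df_2\wedge df_3$, so that $\deg J=O(d_3d)$.

Take a form of degree $m$ which vanishes on $W_2$ to order exactly $a$ along $\Sigma$. Applying $a$ of these vector fields, we see that its leading coefficient is a section of $(m-a)H-aN+aJ$ on $\Sigma$. This line bundle has degree $md-an$, where $n=AH^4-O(d_3d)$, and $n>0$ by the first part of the proof. Summing over $a$ and letting $m\to\infty$, we get $w\le d^2/n$. This is the required inequality. \qed

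\subsection{A bound of Halphen type}

Assume that $e\ge1$. On $X'$ write $R=R_1+R_2$, where $R_1$ is $\mu$-exceptional and $R_2$ has no exceptional component.

\begin{lm}
\label{ram}
For nef $P$ on $X'$ we have $YB^{e-1}PR_2=o(d)H^4P$. Moreover $Yc_i(Q)H^{e-i}R=o(d^2)$ for every $i$.
\end{lm}

\proof Let $S$ be a component of $R_2$. The image of $\mathcal A|_S\to\OO^{10}$ has rank at most $v$. It contains $\hat T_X$ at the general point of $S$, because $X$ is nonsingular and $\mu$ is an isomorphism there. On a model of $S$ it therefore defines a quotient bundle $E\to Q'$ whose kernel has rank less than $k$. Since $\mathcal A(B)$ is globally generated, $c_1(Q')\le CB$.

The $k$-th Chern class of the kernel vanishes. So on this model $Y$ is a combination of classes $c_j(E)\varphi(Q')$ with $j<k$, and
$$
YB^{e-1}PS\lesssim\sum_{j<k}c_j(E)B^{3-j}PS .
$$
Sum over $S$ with multiplicities. The first statement follows from $R_2\le CH$ and Lemma \ref{small}.

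With $P=B$, it gives the second statement with $R_2$ in place of $R$. For $R_1$ use (\ref{cki}), and note that $c_{k+i}(E)H^{e-i}R_1=0$ by the projection formula. \qed

\begin{pr}
\label{halphen}
We have $YH^{e+1}\sim d^2/s$. If $\beta$ is a nef class on $\tilde V$ with $CB-\beta$ nef, then
$$
(H^{v-1}\beta)_{\tilde V}\le\frac sd\,(H^4\beta)_{X'}+o(1).
$$
\end{pr}

\proof Let $Y'$ be a component of the intersection of $5+k$ general members of $|\xi|$ on $\PP(\mu^*\hat T_X)$. It is nonsingular of dimension $e+1$. The components are numerically equivalent, so $Y'$ pushes forward to a positive multiple of $Y$. Put $n=H^{e+1}Y'$, which is positive by (\ref{lower}).

The ruled join over $Y'\times\tilde V$ has dimension $11$. Pull $\beta$ back from the second factor, and fix a small $t>0$. Then
$$
(\zeta+t\beta)^{11}\ge n\,\bigl(s+11t(H^{v-1}\beta)_{\tilde V}\bigr).
$$
The locus $x=y$ is a copy of $Y'$, with conormal bundle $\mathcal A^\vee(-H)\subseteq\hat T_V^\vee(R-H)$. Filter sections by their order of vanishing along it (cf. \cite{BFJ}). We get
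\begin{equation}
\label{int}
(\zeta+t\beta)^{11}\le11\int_0^\infty\vol(P_a+aR+t\beta)\,da,\qquad P_a=(1-a)H+a\xi ,
\end{equation}
where the volumes are taken on the tenfold $\PP(\hat T_V|_{Y'})$.

For $0<a<1$ the class $P_a$ is nef. Put
$$
\phi=P_a^{10}/n,\qquad\chi=HP_a^9/n,\qquad\psi=\beta P_a^9/n .
$$
The class $\xi^{v+i}$ pushes forward to $c_i(Q)$. Hence $\phi\ge a^v(1-a)^{e+1}$ and $\psi\lesssim\chi\lesssim1$, and Lemma \ref{ram} gives $RP_a^9/n\to0$. The class $\xi$ comes from $\PP^9$, so that $\xi^{10}=0$ and
$$
(1-a)\chi\le\phi\le10(1-a)\chi .
$$

Let $a_0=1-t^{2/3}$. For $a\le a_0$, Fact \ref{siu}.a bounds the integrand of (\ref{int}), divided by $n$, by
$$
\phi\,(1+t\psi/\phi+o(1))^{10}=\phi+10t\psi+O(t^{4/3})+o(1).
$$
This quotient is also uniformly bounded, because $R\le CH$, so the estimate may be integrated.

For $a\ge a_0$ we intersect with $P_{a_0}^9$ instead. We have
$$
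P_a=(a/a_0)P_{a_0}-(a/a_0-1)H .
$$
Hence $(P_a+aR+t\beta)P_{a_0}^9/n$ is at most $2\phi(a_0)$, and it is negative for $a>1+Ct^{2/3}$. Since $\phi(a_0)\lesssim t^{2/3}$, this range contributes $O(t^{4/3})n$ to the integral.

Finally, $11\int_0^1\phi\,da=\gamma HY'/n$ and $10\int_0^1\psi\,da=\gamma\beta Y'/n$. Therefore
$$
s+11t(H^{v-1}\beta)_{\tilde V}\le\frac{Y\gamma H+11t\,Y\gamma\beta}{YH^{e+1}}+O(t^{4/3})+o(1).
$$
Take $\beta=0$ and let $t\to0$. By (\ref{lead}) and (\ref{lower}) we get $YH^{e+1}\sim d^2/s$. The constant terms on the two sides now cancel. Divide by $t$, let $t\to0$ and use (\ref{lead}) again. \qed

\section{SURFACE CLASSES DOMINATED BY A DIVISOR OF SMALL VOLUME}
\label{surf}

\subsection{The statement}

In this section $X$ runs through an arbitrary sequence of nonsingular projective fivefolds. We allow all intersection numbers on $X$ and on its models to be multiplied by one positive number, which depends on $X$. This does not affect the inequalities of Section \ref{prel}.

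\begin{pr}
\label{cube}
Let $H$ and $L$ be nef classes on $X$, and let $Y$ be a positive class of dimension two. Assume that:

\noindent{\rm(i)} $L^4H\asymp1$, $L^3H^2\asymp1$ and $L^5\to0$;

\noindent{\rm(ii)} $Y$ is $\om$-bounded, uniformly for all classes $\om$ on models of $X$ such that $\om-L$ is ample;

\noindent{\rm(iii)} along any subsequence, nef classes $P$ on models of $X$ with $YHP\lesssim1$ and $L^4P\to0$ satisfy $P^4H\lesssim1$.

\noindent Then, along a subsequence, there are nef classes $P$ on models of $X$ such that
$$
P^4H=YHP\asymp1,\qquad P^3H^2=YH^2+o(1)\asymp1,\qquad YP^2\to0 .
$$
\end{pr}

\subsection{The proof}

By (ii), $YP'P''\lesssim L^3P'P''$ for all nef classes $P',P''$.

\medskip\noindent
{\em Step 1. The choice of $P$.} Put
$$
\kappa=\lim_{\tau\to0}\ \limsup_X\ \sup\{P^4H:\ P\mbox{ nef on a model},\ YHP\le1,\ L^4P\le\tau\}.
$$
A fixed multiple of $L$ shows that $\kappa>0$, and (iii) shows that $\kappa<\infty$. Along a subsequence choose ample classes $P$ with $YHP\le1$, $L^4P\to0$ and $P^4H\to\kappa$. By homogeneity $YHP\to1$. Rescale $P$ so that
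$$
P^4H=YHP=:p,\qquad p\to\kappa^{-1/3},
$$
and replace $X$ by the model on which $P$ is ample.

Put $M=P+L$. By (iii), $M^4H\asymp1$. Three applications of Siu's inequality give
$$
(L^4H)M^5\le5(M^4H)(L^4M),\qquad(M^3H^2)(L^4H)\le4(L^3H^2)(M^3LH),
$$
$$
(L^3H^2)(P^4H)\le4(P^3H^2)(L^3PH).
$$
Hence $M^5\to0$ and $P^3H^2\asymp M^3H^2\asymp1$. In particular $YP^2\to0$. By log-concavity all the numbers $M^iH^{5-i}$ are bounded. It remains to prove that
$$
xH^2\to0,\qquad\mbox{where } x=Y-P^3 .
$$

\medskip\noindent
{\em Step 2. The class $P+\e H$ is nearly optimal.} Fix a small $\e>0$ and apply Fact \ref{root} to
$$
\Gamma=P^4+4\e YH+\e^{1/2}L^4 .
$$
We write $K$ for $K_j$ and $\mu$ for $\mu_j$. For the rest of the proof, limits are taken in the following order: first $j\to\infty$, then along the sequence $X$, and last $\e\to0$. The symbol $o(\cdot)$ refers to this iterated limit, and constants do not depend on $\e$.

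We have $(M+\e H)^5\asymp\e$ and $K^4(M+\e H)\lesssim\e$. By log-concavity $K^5\lesssim\e$. Since $\Gamma K\le\Gamma K_\infty=K^5+o(\e)$, it follows that $L^4K\lesssim\e^{1/2}$.

Moreover $K^4H=p+o(1)$. Apply the definition of $\kappa$ to $K/\max(YHK,\e^{1/4})$. We get $YHK\ge p-o(1)$. Siu's inequality $(P^4H)K^5\le5(K^4H)(P^4K)$ gives $P^4K\ge K^5/5-o(\e)$. Therefore
$$
K^5\ge\Gamma K-o(\e)\ge K^5/5+4p\e-o(\e),
$$
that is, $K^5\ge5p\e-o(\e)$.

Put $K'=P+\e H$. A direct computation shows that $K^4K'$ and $K'^5$ are both equal to $5p\e+o(\e)$. By log-concavity, the same is then true of all the numbers $K^iK'^{5-i}$. Consequently
$$
|K-K'|^2_{K+K'}=o(\e).
$$

Put $\om=K+M+\e H$. From $K^5\gtrsim\e$, $K^4(M+\e H)\lesssim\e$ and log-concavity we get $\om^5\asymp\e$. Hence $\om^4H\asymp1$, and then $\om^3H^2\asymp1$ as in Step 1. Since $(K+K')^5\asymp\om^5$, Lemma \ref{norms} gives $|U|_{K+K'}\lesssim|U|_\om$ for every divisor class $U$ on the model of $K$. The same lemma now yields
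\begin{equation}
\label{close}
|(K^4-K'^4)U|\le o(\e^{1/2})\,|U|_\om .
\end{equation}

\medskip\noindent
{\em Step 3. For fixed $X$ and $\e$, the supremum of $|(\Gamma-K^4)U|$ over $|U|_\om\le1$ tends to $0$ as $j\to\infty$.} In this step constants may depend on $X$ and $\e$, but not on $j$.

Products of ample classes of $X$ are $\om$-bounded, and they span the curve classes of $X$. Thus $\mu_*U$ stays bounded, and $(\Gamma-\mu_*K^4)\mu_*U\to0$. The class $U'=U-\mu^*\mu_*U$ has bounded norm and $\Gamma U'=0$. We must show that $K^4U'\to0$.

Let $F_i$ be the $\mu$-exceptional prime divisors. Write $U'=\sum u_iF_i$ and
$$
F:=\mu^*\mu_*K-K=\sum a_iF_i .
$$
All the $a_i$ are positive, because $K$ is ample. Also $K^4F\le K^4K_\infty-K^5\to0$.

Choose an ample class $G$ on $X$ such that $G-\mu_*K$ is nef for all $j$, and put $\Psi=\sum_{b=0}^3K^bG^{3-b}$. Then
$$
-F\Psi F_i\ge(K-G)\Psi F_i=K^4F_i .
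$$
The identity used in the proof of Zariski's lemma gives
$$
-U'^2\Psi=\sum_i\frac{u_i^2}{a_i}(-F\Psi F_i)+\sum_{i<l}a_ia_l(F_iF_l\Psi)\Bigl(\frac{u_i}{a_i}-\frac{u_l}{a_l}\Bigr)^2\ge\sum_i\frac{u_i^2}{a_i}K^4F_i .
$$
By Cauchy--Schwarz, $(K^4U')^2\le(K^4F)(-U'^2\Psi)$. The last factor is bounded, by Lemma \ref{norms}. This proves the claim.

\medskip\noindent
{\em Step 4. The class $xH$ is small.} We have
$$
\Gamma-K'^4=4\e\,xH+\e^{1/2}L^4-(\e H)^2(6P^2+4\e PH+\e^2H^2).
$$
By Lemma \ref{norms} and the bound on $\om^3H^2$, the product of each of the last two terms with $U$ is $O(\e)|U|_\om$. So (\ref{close}) and Step 3 give
\begin{equation}
\label{dual}
|xHU|\le o(\e^{-1/2})\,|U|_\om .
\end{equation}

\medskip\noindent
{\em Step 5. Conclusion.} We cannot take $U=H$ in (\ref{dual}), because $|H|_\om\asymp\e^{-1/2}$. We replace $H$ by a class of much smaller norm.

Put $h=H+\om$ and
$$
\|U\|^2=2(Uh\om^3)^2/h\om^4-U^2h\om^2 .
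$$
By the Hodge index theorem this is a norm, and $|UU'h\om^2|\le\|U\|\,\|U'\|$. Both $\|H\|$ and $\|\om\|$ are bounded.

Fix a large number $T$ and put $t=T\e$. Let $\Lambda$ be the divisor class which minimizes $\|H-\Lambda\|^2+|\Lambda|_\om^2/t$. Then $\|H-\Lambda\|\lesssim1$ and $|\Lambda|_\om\lesssim t^{1/2}$. Put
$$
\Lambda'=\Lambda+2\,\frac{(H-\Lambda)h\om^3}{h\om^4}\,\om,\qquad
\Lambda''=\frac1t\Bigl(\Lambda-2\,\frac{\Lambda\om^4}{\om^5}\,\om\Bigr).
$$
Then $\|H-\Lambda'\|\lesssim1$, $|\Lambda'|_\om\lesssim t^{1/2}$ and $|\Lambda''|_\om\lesssim t^{-1/2}$.

The first order condition at the minimum says exactly that the class
$$
z=(H-\Lambda')h-\Lambda''\om
$$
satisfies $z\om^2=0$. By the Hodge index inequality,
$$
z^2\om=(H-\Lambda')^2h^2\om-\Lambda''^2\om^3\le\frac{((H-\Lambda')h^2\om^2)^2}{h^2\om^3}+|\Lambda''|_\om^2\lesssim\frac1t .
$$
The class $x$ is $\om$-bounded, by (ii). So Lemma \ref{norms} gives
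$$
|x(H-\Lambda')h|\le|xz|+|x\om\Lambda''|\lesssim(\e/t)^{1/2}=T^{-1/2}.
$$
Now
$$
xH^2=x(H-\Lambda')h+xH(\Lambda'-\om)+x\om\Lambda' .
$$
The second term is $o(1)T^{1/2}$ by (\ref{dual}), and the third is $O(\e T^{1/2})$. The left side depends on neither $\e$ nor $T$. Hence $\limsup_X|xH^2|\lesssim T^{-1/2}$ for every $T$, and $xH^2\to0$. \qed

\section{BOUNDEDNESS}
\label{bound}

\subsection{Statement of the main result}

\begin{tm}
\label{main}
The nonsingular fivefolds in $\PP^9$ which are not of general type have bounded degree. They therefore lie in finitely many components of the Hilbert scheme.
\end{tm}

\proof Suppose that there is a sequence of such fivefolds with $d\to\infty$, and use the notation of Section \ref{seq}. Lemmas \ref{crit} and \ref{small} give
\begin{equation}
\label{contra}
YA^{5-k}=o(d)\,H^kA^{5-k}.
\end{equation}
The cases $k=1$ and $k=4$ are excluded by Proposition \ref{k14}, the case $k=3$ by Proposition \ref{k3}, and the case $k=2$ by Proposition \ref{k2}. \qed

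\subsection{The cases $k=1$ and $k=4$}

\begin{pr}
\label{k14}
We have $k\ne1,4$.
\end{pr}

\proof If $k=4$, then (\ref{lower}) with $P=A$ contradicts (\ref{contra}).

Let $k=1$. By Lemma \ref{gap}, $\rho_2(A)\sim\rho_1(A)\gtrsim d$. Put $P=A/\rho_1(A)$. Then $|P-H|_H^2=o(d)$. Since $\DD_1=(d-1)H-A$ is nef, $CH-P$ is nef. Lemma \ref{norms} gives $P^5-H^5=o(d)$. Hence $\rho_5(A)\sim\rho_1(A)\to\infty$, a contradiction. \qed

\subsection{Fivefolds which are dense in a hypersurface}

Here $k=3$, so that $Y=c_3(E)$ has dimension two.

\begin{lm}
\label{dom}
Let $P$ be a nef class on a model of $X'$ with $\rho_2(P)\sim\rho_1(P)$. Then $YP^2\sim(d/s)H^3P^2$, or at least $YP^2\ge(1-o(1))(d/s)H^3P^2$.
\end{lm}

\proof Only the inequality will be used, and we prove it. Put $\rho=\rho_1(P)$. By (\ref{D}), (\ref{lower}), Lemma \ref{small} and Proposition \ref{halphen},
$$
\DD_3H^2=(1-1/s+o(1))d^2,\qquad0\le\DD_3HP\le(1-1/s+o(1))d^2\rho .
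$$
If $s>1$, the Hodge index inequality gives $\DD_3P^2\le(1-1/s+o(1))d^2\rho^2$. If $s=1$, the same bound holds because $\DD_3=0$. Since $dH^3P^2\sim d^2\rho^2$, the result follows from (\ref{D}) and Lemma \ref{small}. \qed

\begin{pr}
\label{k3}
We have $k\ne3$.
\end{pr}

\proof If $d_3=o(d_4)$, then Lemmas \ref{gap} and \ref{dom}, with $P=A$, contradict (\ref{contra}). So we may assume that $d_3\asymp d_4$. Put $\delta=d_4$ and $\delta'=d_2$. Then $\delta'\to\infty$ and $d\asymp\delta'\delta^2$. In this proof {\em all intersection numbers are divided by $d$.}

The kernel $F$ of $E\to Q_2$ has rank two. The bundle $G=F\otimes\det Q_2$ is a quotient of $\wedge^3E$, so it is globally generated. Whitney's formula gives
\begin{equation}
\label{Yform}
Y\equiv c_2(E)A_2\equiv c_2(G)A_2
\end{equation}
modulo classes $A\varphi_2(Q_2)+\varphi_3(Q_2)$, where $\varphi_i$ is a universal polynomial of degree $i$.

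Recall that $YH^2\asymp d$. It follows that $\rho_1(A)\asymp\delta$: use $YH^2\le A^3H^2$ if $\delta'\asymp\delta$, and (\ref{Yform}) if $\delta'=o(\delta)$. Put $\Gamma_0=A^4/(A^4H)$, so that $H\Gamma_0=1$ and $A\Gamma_0\le30$. We now check that Proposition \ref{cube} applies to a multiple of $Y$.

\medskip\noindent
{\em The case in which $\delta'\asymp\delta$ or $A_2\Gamma_0=o(\delta')$.} Take the surface class $Y/d$. Take $L=A/\delta$ if $\delta'\asymp\delta$, and $L=A/\delta+A_2/\delta'$ otherwise.

The Chern classes of $E$ and $Q_2$ are represented by pull-backs of fixed forms on Grassmannians. Together with (\ref{Yform}), this gives (ii). We have $L\le CH$. By (ii) and (\ref{lower}), $L^4H\gtrsim YHL/d\gtrsim1$ and $L^3H^2\gtrsim1$. By Siu's inequality, $L^5\le5(L^4H)(L\Gamma_0)\to0$. This proves (i). If $YHP/d\lesssim1$, then $H^4P\lesssim1$ by (\ref{lower}), and (iii) follows from log-concavity.

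\medskip\noindent
{\em The case in which $\delta'=o(\delta)$ and $A_2\Gamma_0\gtrsim\delta'$.}

\smallskip\noindent
{\em Claim. If $P-A$ is nef, $H^4P\lesssim\delta$ and $P\Gamma_0=o(\delta')$, then $\rho_4(P)\lesssim\delta'$.}

\smallskip\noindent
Put $\rho=\rho_4(P)$ and suppose that $\delta'=o(\rho)$. Then
$$
(P+\delta'H)^4A_2=P^4A_2+o(\delta')P^4H .
$$
Siu's inequality for $P+\delta'H$, $A_2$ and $\Gamma_0$ therefore gives $P^4A_2\gtrsim\delta'P^4H$. A second application, with the extra factor $A_2$, gives
$$
(c_2(G)A_2PH)(P^4A_2)\le4(P^3HA_2)(c_2(G)A_2P^2).
$$
Since $P^3HA_2\lesssim\delta'P^3H^2$, we obtain $c_2(G)A_2P^2\gtrsim\rho\,c_2(G)A_2PH$.

By (\ref{lower}), $YPH\gtrsim\delta'\delta^3$. The error in (\ref{Yform}) contributes $O(\delta'^2\delta^2)$ against $PH$ and $O(\delta'^2\delta^3)$ against $P^2$. Thus $YP^2\gtrsim\rho\delta'\delta^3$. On the other hand
$$
YP^2\le P^5\le5(P\Gamma_0)(P^4H)=o(\rho\delta'\delta^3).
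$$
This proves the Claim.

\smallskip
Apply the Claim to $A$, and use $A^4H\ge YAH\gtrsim\delta'\delta^3$. We get $A^4H\asymp\delta'\delta^3$ and $A^3H^2\asymp\delta^3$. Multiply all intersection numbers by the further factor $(\delta'/\delta)^3$, and take $L=A/\delta'$ and the surface class $Y/\delta'^3$. Then (i) and (ii) hold. If $P$ is as in (iii), then $A+\delta'P$ satisfies the hypotheses of the Claim, by (\ref{lower}). The Claim then gives (iii).

\medskip
In both cases Proposition \ref{cube} yields nef classes $P$ such that
$$
\rho_4(P)\sim YHP/YH^2,\qquad(YP^2)(YH^2)=o\bigl((YHP)^2\bigr).
$$
These two relations do not depend on the normalizations. By (\ref{lower}) and Proposition \ref{halphen}, $YHP/YH^2\ge(1-o(1))\rho_1(P)$. Hence $\rho_1(P)\sim\rho_2(P)\sim\rho_4(P)$. Lemma \ref{dom} now gives $YP^2\gtrsim\rho_4(P)^2\,YH^2$, which contradicts the second relation. \qed

\subsection{Fivefolds which are dense in a sevenfold}

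Here $k=2$, so that $Y=c_2(E)$ and $\dim V=7$. We show that the class of $X$ in $\tilde V$ is asymptotically a multiple of $H^2$, up to classes which do not meet the surface $YA$.

We first refine the choice of $g$ in \ref{eqs}. Take the exceptional locus to be a simple normal crossing divisor. Choose a stratification of $V$ adapted to $g$ and to this divisor. Let $V_0$ be the union of the strata of dimension at most $3$, and put $V^\circ=V\setminus V_0$. After further blow-ups over $V_0$ we may assume the following.

\smallskip\noindent
-- The ideal of $V_0$ becomes invertible on $\tilde V$.

\smallskip\noindent
-- Every exceptional prime divisor $D$ with $\dim g(D)=4$ has a morphism $f_D$ to a nonsingular projective fourfold $Z_D$, which over $V^\circ$ is the Stein factorization of $g|_D$.

\smallskip\noindent
-- $Z_D$ has an ample class $CH-F_D$, with $F_D$ effective and lying over $V_0$.

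\smallskip\noindent
All this can be done in the family. Two remarks allow us to take limits of cohomology classes.

First, the part of the Gauss--Manin connection which preserves Hodge types is real and metric, and it commutes with flat morphisms of Hodge structures. Its parallel transport identifies the real Hodge structures of all the $\tilde V$, and likewise those of the $D$, of their intersections and of the $Z_D$. The identification respects $H$, $B$, cup products, pull-backs and Gysin maps.

Second, on each of these varieties the Hodge norm of an effective cycle $w$ is $O(\deg w)$. Indeed, the square of the norm is the integral over $w\times w$ of a monodromy invariant class, defined by the Lefschetz decomposition. By \cite{De}, 4.1.1, this class extends to a nonsingular compactification of the fiber square of the family. There it is represented by a form bounded by a power of a K\"ahler form. In particular, $CB\pm\beta$ is nef whenever $\beta$ is a divisor class of norm at most one.

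\medskip
We use two kinds of surfaces $Z\to X$. The first is a general surface section of $X$. The second is a component of the intersection, on $\PP(\hat T_X)$, of seven general members of $|\xi|$ and one of $|A|$; its class is proportional to $YA$. Put $\deg Z=H^2Z$ and $Z'=Z\times_XX'$. Let $[X']$ and $[Z']$ be the push-forwards to $\tilde V$.

\begin{lm}
\label{test}
For both kinds of surfaces we have:

\noindent{\rm(a)} $[X'][Z']\le YZ+o(d)\deg Z$;

\noindent{\rm(b)} $BDZ'=o(\deg Z)$ for every prime divisor $D$ over $V_0$.

\noindent For the second kind we also have:

\noindent{\rm(c)} $HDZ'=o(\deg Z)$ for every exceptional prime divisor $D$.
\end{lm}

\proof (a) On a model of $Z'\times X'$, let $\tilde\Delta$ and $\Delta$ be the divisors defined by the diagonals of $\tilde V$ and of $\PP^9$. Their difference $\Delta-\tilde\Delta$ is effective. Put $\mathcal B=B_1+B_2$. Both $\mathcal B-\tilde\Delta$ and $\mathcal B-\Delta$ are nef. So the numbers
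$$
\sigma_j(\Delta)=\mathcal B^7-\mathcal B^{7-j}(\mathcal B-\Delta)^j=\sum_{i<j}\Delta(\mathcal B-\Delta)^i\mathcal B^{6-i}
$$
satisfy $0\le\sigma_j(\tilde\Delta)\le\sigma_j(\Delta)$. The bundle $\Omega_{\tilde V}(2B)$ is globally generated. Hence \cite{Fu}, 6.1, and Fact \ref{schur} give
$$
[X'][Z']=\sum_ic_i(T_{\tilde V})\,\tilde\Delta(-\tilde\Delta)^{6-i}\le\sigma_7(\Delta)+C\sigma_6(\Delta).
$$

Put $B'=B-H$. The right side is a bounded combination of the numbers
$$
\Delta\,(H_1+H_2-\Delta)^i\,(H_1+H_2)^{6-i-a-b}\,B_1'^a\,B_2'^b ,
$$
and the one with $i=6$ has coefficient one. Represent $B_1'^a$ and $B_2'^b$ by general complete intersections, with images $Z_a\subseteq Z$ and $X_b\subseteq X$. The system $|B'|$ has no fixed divisor on $X$, and $Z$ is general. So $Z_a\times X_b$ meets the graph of $Z\to X$ properly.

By \cite{Fu}, 6.7, we may then compute on the exceptional divisor $\PP(T_X|_Z)$ of the blow-up of this graph. The number above becomes
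$$
\bigl(c_{i-4}(E)+\cdots\bigr)\,(2H)^{6-i-a-b}\,Z_aX_b ,
$$
where the dots stand for a universal combination of lower Chern classes of $E$ and powers of $H$. For $i=6$ this is $YZ+o(d)\deg Z$. For $i=5$ it is $o(d)\deg Z$, by Lemma \ref{small}. For $i=4$ it is $O(\deg Z)$; for the term $Z_1X_1=(\mu_*B')^2Z$, use the Hodge index theorem on $Z$. For $i<4$ it is zero.

(b) The surface $Z$ meets $V_0$ only along the three-dimensional components of $V_0$ which are contained in $X$. It does so transversally, say in $n$ points. For the first kind $n=O(1)$, while $\deg Z=d$. For the second kind, the nonnegativity of $\DD_1$ and $\DD_2$ shows that $YA$ has degree $O(d^2)$ on these components. On the other hand $YAH^2\gtrsim d^2\rho_1(A)$, and $\rho_1(A)^2\ge YH^3/d\to\infty$. So in both cases $n=o(\deg Z)$.

The ideal of $V_0$ defines a divisor $D_0$ on $Z'$. It contains the pull-back of $D$, and it satisfies $HD_0=0$ and $D_0^2=-n$. By the Hodge index theorem, $(BD_0)^2\lesssim n\deg Z$.

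(c) We have $D\le R$ with effective difference, and $YAHR_1=0$. By Lemma \ref{ram} and (\ref{lower}), $YAHR_2=o(d)H^4A=o(YAH^2)$. \qed

Pass to a subsequence such that the limits
$$
\theta=\lim\Bigl(\frac sd[X']-H^2\Bigr)\in H^4(\tilde V,\mathbb R),\qquad z=\lim\frac{[Z']}{\deg Z}
$$
exist, where $Z$ is of the second kind. The class $\theta$ has type $(2,2)$.

\begin{lm}
\label{theta}
We have $\theta z=0$.
\end{lm}

\proof We first show that
\begin{equation}
\label{three}
\theta H^4=0,\qquad\theta^2H^3\le0,\qquad(\theta H^3)|_D=0\ \mbox{ for $D$ over $V_0$}.
\end{equation}
Write $\theta_X=(s/d)[X']-H^2$. Since $CH-B$ is effective and exceptional, $\theta_XH^4B\le0$. Apply Proposition \ref{halphen} to $CB\pm\beta$, where $\beta$ has norm at most one. We get $\theta_XH^4\beta\to0$, uniformly in $\beta$. As $\theta_XH^4$ is an algebraic curve class, this proves the first relation. Lemma \ref{test}.a, for the first kind of surface, gives $[X']^2H^3\le(1+o(1))d^2/s$. This is the second relation. The third follows from Lemma \ref{test}.b, because $H^5|_D=0$.

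Now we use \cite{dCM}, 2.1 and 2.2. Write $Rg_*\mathbb R[7]\simeq\bigoplus\mathcal P_i[-i]$, with $\mathcal P_i$ perverse. The perverse filtration of $H^4(\tilde V)$ is by Hodge substructures, and its graded pieces are $\mathrm{Gr}_i=\mathbb H^{-3-i}(V,\mathcal P_i)$. We need three facts from that paper.

\smallskip\noindent
-- Multiplication by the $(3+i)$-th power of $H$ is injective on $\mathrm{Gr}_i$.

\smallskip\noindent
-- The form $q(a,b)=abH^3$ descends to a nondegenerate form on $\mathrm{Gr}_0$. The decomposition of $\mathrm{Gr}_0$ by supports is $q$-orthogonal.

\smallskip\noindent
-- The form $q$ polarizes the part of $\mathrm{Gr}_0$ which is primitive for both $H$ and $B$. The sign is the classical one, so that $q$ is positive on real $(2,2)$-classes.

\smallskip
Over $V^\circ$ all strata have codimension at most $3$. So there $\mathcal P_i=0$ for $|i|\ge2$, and $\mathcal P_{\pm1}$ are shifted local systems on the four-dimensional strata.

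By the first relation in (\ref{three}), $\theta$ has perversity at most $0$, and its image $\bar\theta\in\mathrm{Gr}_0$ is primitive for $H$. The summands of $\mathrm{Gr}_0$ supported in $V_0$ lift to classes which vanish over $V^\circ$. These are sums of Gysin images from the divisors over $V_0$ (\cite{De}, 8.2.8). By the third relation, $\bar\theta$ is orthogonal to these summands, so it has no component in them. Since $\mathcal P_2$ is supported in $V_0$, the class $\bar\theta$ is also primitive for $B$. The second relation now forces $\bar\theta=0$. Thus $\theta$ has perversity at most $-1$.

Over $V^\circ$, the local system $\mathcal P_{-1}[-4]$ is spanned by the two-dimensional components of the fibers, and it is embedded in the direct image by their Gysin maps. Hence, over $V^\circ$, the class $\theta$ is a sum of classes $i_{D*}f_D^*\beta_D$, where $i_D$ is the inclusion of $D$ and $\beta_D$ has degree two. By strictness for the weight filtration, we may take $\beta_D\in H^2(Z_D)$. Therefore
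$$
\theta=\sum_{\dim g(D)=4}i_{D*}f_D^*\beta_D+\sum_{g(D)\subseteq V_0}i_{D*}\alpha_D .
$$

By Lemma \ref{test}.b, $z$ restricts to zero on every divisor over $V_0$. So the second sum does not contribute to $\theta z$. Let $\dim g(D)=4$. The same fact gives $f_D^*F_D\cdot z|_D=0$, and Lemma \ref{test}.c gives $H\cdot z|_D=0$. So $f_{D*}(z|_D)$ is a limit of effective curve classes, and it has degree zero on an ample class. It therefore vanishes, and $\theta z=0$. \qed

\begin{pr}
\label{k2}
We have $k\ne2$.
\end{pr}

\proof By Lemma \ref{theta}, $[X'][Z']\sim(d/s)\deg Z$ for the second kind of surface. By Lemma \ref{test}.a and (\ref{lower}),
$$
Y^2A\gtrsim d\,YAH^2\gtrsim d^2H^4A .
$$
On the other hand, apply Lemma \ref{crit} to $F=E\oplus E$ with $i=4$. Since $c_1(E)c_2(E)-c_3(E)$ is a Schur class, we get
$$
Y^2A\le c_4(F)A\lesssim c_3(F)AH\le4YA^2H .
$$
By Lemma \ref{small}, the last number is $o(d)\,YAH^2$. By the nonnegativity of $\DD_2$, it is $o(d^2)H^4A$. This is a contradiction. \qed

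\bigskip
2020 {\em Mathematics Subject Classification}. 14C17, 14C30, 14J40, 14M07.

{\em Key words and phrases}. Boundedness; double point formula; general type; Hodge--Riemann relations; low codimension.

\end{document}
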